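\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}

\begin{document}
\title{Stochastic Stability of Cooperative Reaction--Diffusion Systems:\\ Selection and Coexistence of Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is concerned with the states that small noise selects in a spatially extended monotone system. For a cooperative reaction--diffusion system on $\R^d$, with any number of components and equilibria and without variational structure, we construct two constant states $e_-\le e_+$ from the deterministic equation alone. Every zero-noise limit of stationary measures lies between them. For all but countably many values of an external field, they are Lyapunov stable equilibria and their Dirac measures are zero-noise limits. For isotropic diffusion they then coincide: exactly one equilibrium survives, it does not depend on the noise coefficient, and it is selected from all initial data in every sufficiently large domain. For additive noise, a Jacobian bounded above and almost every field, the stationary measure is unique at small noise if and only if $e_-=e_+$. In place of the Freidlin--Wentzell quasipotential, we use one-dimensional barriers transported along random Lipschitz surfaces. As an application, we show that anisotropic diffusion gives a positive feedback system two stationary measures on an open set of parameters.
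\end{abstract}

\section{Introduction}

Monotone dynamical systems preserve a partial order on the state space. Their main sources are cooperative ordinary differential equations and the corresponding reaction--diffusion systems. Such systems may contain very complicated invariant sets, yet by the theory of Hirsch the typical orbit of a strongly monotone flow approaches the set of equilibria (see \cite{Hirsch,Smith}). It is natural to ask which of these equilibria are observed when the system is subject to a small, persistent noise.

One way to make the question precise is to study the \textit{zero-noise limits}, that is, the weak limits of stationary measures as the noise intensity tends to zero (see \cite{Young,FW,CDJZ}). Jiang, Sheng and Wang \cite{JSW} proved that, for a cooperative and irreducible ordinary differential equation, each component of the support of a zero-noise limit lies in an ordered arc of Lyapunov stable equilibria. For analytic systems, the limit is a convex combination of finitely many Dirac measures.

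Their theorem leaves open which stable equilibria actually receive mass. In finite dimensions the drift cannot decide this. Already for a scalar equation, any hyperbolic sink can be selected by a suitable choice of the noise coefficient. Moreover, the method does not reach systems on the whole space with translation invariant noise. There every rare event occurs somewhere, so Lyapunov stability no longer protects an equilibrium, and passing from one constant state to another has infinite action.

In the present paper, we study the selection problem for the reaction--diffusion system
\begin{equation}\label{det}
\partial_tu_i=L_iu_i+f_i(u)+h,\qquad i=1,\dots,r,\quad x\in\R^d,
\end{equation}
and its stochastic perturbation
\begin{equation}\label{spde}
\mathrm du_i=\big(L_iu_i+f_i(u)+h\big)\,\mathrm dt+\eps\,\big(\sigma(u)\,\mathrm dW\big)_i .
\end{equation}
Here $L_i=\nabla\cdot A_i\nabla$ with constant symmetric positive definite matrices $A_i$, the vector field $f$ is cooperative, and $h\in\R$ is an external field. The noise $W$ is white in time and homogeneous in space.

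The large deviation theory of stationary measures of such equations has been developed on a fixed bounded domain (see, e.g., \cite{CR}). In large or unbounded domains, results are available for the gradient Allen--Cahn equation, whose stationary measure is explicit \cite{OWW}, and under contraction-type conditions (see, e.g., \cite{SZZ}). Without such structure, the physics literature suggests that the winner is decided by the direction of deterministic fronts \cite{Pomeau,Zuk}. Durrett and Neuhauser \cite{DN} and Durrett and Swindle \cite{DS} justified this for certain bistable particle systems with rapid stirring. Fronts are well understood for bistable monotone systems and for multistable scalar equations \cite{FM,FZ,GR}. A general cooperative system, however, may have infinitely many unordered equilibria and chaotic kinetics.

A second line of work concerns monotone cellular automata. Toom \cite{Toom} characterized stochastic stability for two states in any dimension. G\'acs and T\"orm\"a \cite{GT} did so for finitely many linearly ordered states in dimension one, and left higher dimensions open. In Toom's examples two phases coexist on an open set of parameters, a phenomenon discussed in \cite{BG} and, for continuous variables, in \cite{HJG}. Lake and Ro \cite{LR} recently studied automata in which the two phases erase each other's droplets by squeezing them in different directions (see also \cite{CL}).

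We will attach to \eqref{det} two vectors $e_-(h)\le e_+(h)$, defined through ordinary differential inequalities. Outside a countable set of fields, $\delta_{e_-}$ and $\delta_{e_+}$ are the smallest and the largest zero-noise limits of \eqref{spde} (Theorem \ref{T1}). If the diffusion is isotropic, then $e_-=e_+$ and this equilibrium can be computed from a two-point boundary value problem (Theorem \ref{T2}). Thus the selection problem, which has no deterministic answer in finite dimensions, has one in large domains. For additive noise, the equality $e_-=e_+$ is also the criterion for uniqueness of the stationary measure (Theorem \ref{T3}). We need no irreducibility and no information on the set of equilibria, and the noise need not preserve the order. We are not aware of an earlier result of this kind for general cooperative systems, even when $d=1$.

Our approach rests on a duality. The state $e_-$ is defined as the supremum of the states that invade very low states in \textit{all} directions. We show that, generically, it is also the infimum of the states that can be reached from above by finitely many invasions, each in \textit{one} direction (Proposition \ref{dual}). These finite sequences are the counterpart of the chains of states in \cite{GT}. The first description shows that noise cannot keep the system below $e_-$, and the second that noise cannot lift it above $e_-$. For both, we use a block construction in the spirit of \cite{DN} and move a barrier along a Lipschitz surface that avoids all large fluctuations of the noise. The construction of this surface is adapted from Lipschitz percolation \cite{DDGHS}. The passage from planar fronts to balls follows Weinberger \cite{Wei}, and our local a priori bound is of the type proved in \cite{MW}.

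We then apply the results to a biochemical switch with two mutually activating species. Squeezing, as in \cite{LR}, is produced here by anisotropic diffusion alone, and it leads to robust coexistence of two phases.

The paper is organized as follows. Section \ref{S2} contains the notations and a geometric lemma. The main results are stated in Section \ref{S3}. Section \ref{S4} treats the deterministic duality, and Section \ref{S5} contains the proofs of the main results. The application is given in Section \ref{S6}.

\section{Notations and Preliminaries}\label{S2}

For $p,q\in\R^r$, we write $p\le q$ (resp. $p\ll q$) if $p_i\le q_i$ (resp. $p_i<q_i$) for all $i$, and $[p,q]=\{u:p\le u\le q\}$. Suprema and infima in $\R^r$ are taken componentwise. We put $\one=(1,\dots,1)$ and $f^h=f+h\one$. The space $\R^r$ carries the maximum norm, while $\R^d$ and $\R^{1+d}$ carry the Euclidean norm. We denote by $B_R(x)$ the closed ball in $\R^d$, and set $\langle x\rangle=(1+|x|^2)^{1/2}$. For a unit vector $\theta\in\R^d$, let $D_i(\theta)=\theta\cdot A_i\theta$.

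Let $\W$ be an $\R^{r'}$-valued space-time white noise with respect to a filtration $(\F_t)$. The noise in \eqref{spde} is the spatial convolution $W=\rho*\W$. Here $\rho$ is a probability measure on $B_1(0)$, which is required to have a bounded density if $d\ge2$. For $d=1$, the choice $W=\W$ is allowed.

A \textit{solution} in an open set $\mathcal O\subset\R^d$ is a continuous adapted random field that satisfies \eqref{spde} when tested against functions in $C_c^\infty(\mathcal O)$. The probability space is part of the solution, and no boundary or growth condition is imposed. A solution on $\R\times\R^d$ is \textit{stationary} if the joint law of $u$ and the noise is invariant under time shifts. The law $\mu^\eps$ of $u(0,\cdot)$ is then called a \textit{stationary measure}. It is a measure on $C(\R^d,\R^r)$, with the topology of locally uniform convergence. A \textit{zero-noise limit} is a weak limit of stationary measures along a sequence $\eps\to0$. For $e\in\R^r$, we denote by $\delta_e$ the Dirac measure at the constant function $e$.

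\begin{defn}
Let $g:\R^r\to\R^r$ be continuous. A \textit{lower $\theta$-profile for $g$ from $q$ to $p$} is a Lipschitz function $\psi:\R\to\R^r$, equal to $q$ near $-\infty$ and to $p$ near $+\infty$, such that for some $\mu>0$
\[
\psi\le q\quad\text{ and }\quad D_i(\theta)\psi_i''+g_i(\psi)\ge\mu\quad(i=1,\dots,r)
\]
in the sense of distributions. An \textit{upper $\theta$-profile} is defined in the same way, with $\psi\ge q$ and $D_i(\theta)\psi_i''+g_i(\psi)\le-\mu$.
\end{defn}

Either kind of profile expresses that $q$ invades $p$ in the direction $\theta$. We will use the following facts, and their analogues for upper profiles.
\begin{itemize}
\item[(P1)] By mollification, a profile can be taken smooth. It then remains a profile after a small change of $\theta$, of the $A_i$, or of $g$. A $\theta$-profile is also a $(-\theta)$-profile.
\item[(P2)] Lower $\theta$-profiles from $q'$ to $q$ and from $q$ to $p$ can be concatenated.
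\item[(P3)] If $p\le q$ and $g\gg0$ on the segment joining them, then a sufficiently slow interpolation is a lower $\theta$-profile from $q$ to $p$.
\end{itemize}

The next lemma is the geometric tool of the paper (compare \cite{DDGHS}).

\begin{lem}\label{graph}
Let $\Pi\subset\R^{1+d}$ be a hyperplane with unit normal $\mathbf n$, and let $\lambda\in(0,1]$. Consider finitely many open balls with centers $c_j$ and radii $\varrho_j$. There is a $\lambda$-Lipschitz function $F:\Pi\to[0,\infty)$ whose graph $\{w+F(w)\mathbf n\}$ meets none of the balls, with the following property. If $F(w)>0$, then there are distinct indices $j_1,\dots,j_m$ such that, with $\varrho=\sum_l\varrho_{j_l}$, one has $F(w)\le4\varrho$, and the polygonal path $w,c_{j_1},\dots,c_{j_m}$ has length at most $20\varrho/\lambda$.
\end{lem}

\begin{proof}
Write $c_j=w_j+s_j\mathbf n$ with $w_j\in\Pi$. Put $K_0=0$ and $K_j(w)=s_j+2\varrho_j-\lambda|w-w_j|$. Say that $j$ \textit{follows} $i$ if the graph of $K_i$ meets the $j$-th ball. Let $J$ consist of $0$ and all indices reachable from $0$ by this relation, and put $F=\max_{j\in J}K_j$. The graph of $F$ passes above the balls with index in $J$, and it misses the others by the definition of $J$.

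If $F(w)>0$, then $F(w)=K_{i_m}(w)$ for a sequence of distinct indices $0,i_1,\dots,i_m$, each following the preceding one. Thus $|s_{i_1}|\le\varrho_{i_1}$, and $|s_{i_l}-K_{i_{l-1}}(w_{i_l})|\le2\varrho_{i_l}$ for $l\ge2$. Let $X$ be the length of the path $w_{i_1},\dots,w_{i_m},w$. Summation gives $0<F(w)\le4\varrho-\lambda X$, and
\[
|s_{i_1}|+\sum_{l\ge2}|s_{i_l}-s_{i_{l-1}}|\le4\varrho+\lambda X\le8\varrho .
\]
Hence the path $w,c_{i_m},\dots,c_{i_1}$ has length at most $4\varrho/\lambda+16\varrho$.
\end{proof}

\section{Main Results}\label{S3}

We work under the following assumptions.

\medskip
\noindent\textbf{(H1)} $f\in C^1(\R^r,\R^r)$ and $\partial f_i/\partial u_j\ge0$ for $i\ne j$.

\medskip
\noindent\textbf{(H2)} There is $\kappa\in(0,1)$ such that, whenever $a\ge1/\kappa$ and $|y|\le\kappa a$,
\[
f(a\one+y)\le-\kappa a^{1+\kappa}\one\quad\text{ and }\quad f(-a\one+y)\ge\kappa a^{1+\kappa}\one .
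\]

\noindent\textbf{(H3)} $\sigma:\R^r\to\R^{r\times r'}$ is bounded and Lipschitz, and there is $\bar w\in\R^{r'}$ such that $\sigma(u)\bar w\ge\one$ for all $u$.

\begin{rmk}
(i) (H2) is superlinear damping at infinity. It holds, for instance, if $f_i(u)=-u_i^3+O(1+|u|^2)$.

(ii) (H3) covers constant invertible matrices, and bounded Lipschitz diagonal matrices with entries bounded below by a positive constant. It also covers a single scalar noise acting on all components.

(iii) (H1)--(H3) are preserved when $f$ is replaced by $f^h$, and under the change $u\mapsto-u$. We refer to statements obtained by the latter change as \textit{dual}.

(iv) Stationary measures exist, and they form a tight family (Lemma \ref{exist}).
\end{rmk}

\begin{defn}
Fix $h\in\R$. A vector $q\in\R^r$ is \textit{upward invasive} if, for every $\theta$ and all large $a$, there is a lower $\theta$-profile for $f^h$ from $q$ to $-a\one$. It is \textit{downward invasive} if, for every $\theta$ and all large $a$, there is an upper $\theta$-profile for $f^h$ from $q$ to $a\one$. We set
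\[
e_-(h)=\sup\{q:q\text{ is upward invasive}\},\qquad e_+(h)=\inf\{q:q\text{ is downward invasive}\}.
\]
\end{defn}

These vectors are finite and $e_-(h)\le e_+(h)$ (Lemma \ref{slide}). They depend only on $A_1,\dots,A_r$ and $f^h$, and they are nondecreasing in $h$. We call $h$ \textit{regular} if both functions are continuous at $h$. \textit{All but countably many fields are regular.}

Our first theorem identifies the extremal zero-noise limits.

\begin{thm}\label{T1}
Assume that {\rm(H1)--(H3)} hold, and let $e_\pm=e_\pm(h)$.
\begin{itemize}
\item[\rm(i)] For every $h$ and $\eta>0$ there are $\ell,c,C,\eps_0>0$ with the following property. For any $x\in\R^d$, any solution of \eqref{spde} for $t\ge0$ in an open set containing $B_\ell(x)$ satisfies
\begin{equation}\label{main}
\PP\big\{e_--\eta\one\le u(t,x)\le e_++\eta\one\big\}\ge1-e^{-c/\eps^2}\qquad(\eps\le\eps_0,\ t\ge e^{C/\eps^2}).
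\end{equation}
In particular, every zero-noise limit is concentrated on functions with values in $[e_-,e_+]$.
\item[\rm(ii)] If $h$ is regular, then $e_-$ and $e_+$ are equilibria of \eqref{det}, Lyapunov stable in the uniform norm. Moreover, there are stationary measures $\mu_\pm^\eps$ such that $\mu^\eps_\pm\to\delta_{e_\pm}$ as $\eps\to0$.
\end{itemize}
\end{thm}

We say that the diffusion is \textit{isotropic} if $A_i=d_iA$ for one matrix $A$ and numbers $d_i>0$. This includes $L_i=d_i\Delta$, and it is automatic if $d=1$ or $r=1$.

\begin{thm}\label{T2}
Assume that {\rm(H1)--(H3)} hold, that the diffusion is isotropic, and that $h$ is regular. Then $e_-(h)=e_+(h)=:e(h)$. Consequently, every family of stationary measures converges to $\delta_{e(h)}$ as $\eps\to0$. Furthermore, fix a sufficiently large $a$. For each $S>0$, the problem
\begin{equation}\label{bvp0}
d_i\psi_i''+f_i(\psi)+h=0\quad(1\le i\le r),\qquad\psi(0)=a\one,\quad\psi(S)=-a\one
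\end{equation}
has a nonincreasing solution $\psi_S$, and $\psi_S(S/2)\to e(h)$ as $S\to\infty$ for any choice of such solutions.
\end{thm}

For additive noise, the same two vectors decide whether a phase transition occurs.

\begin{thm}\label{T3}
Assume that {\rm(H1)--(H3)} hold, that $\sigma$ is constant, and that all entries of $Df$ are bounded above. For almost every $h$ there is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, system \eqref{spde} has a unique stationary measure if and only if $e_-(h)=e_+(h)$.
\end{thm}

\begin{rmk}
The radius $\ell$ in \eqref{main} does not depend on $\eps$. So Theorems \ref{T1}(i) and \ref{T2} also describe the selection in large bounded domains, with any boundary conditions, and on large tori. Take $r=1$ for comparison. The first integral of \eqref{bvp0} shows that $e(h)$ maximizes $\int_0^uf^h(s)\,\mathrm ds$, whatever $\sigma$ is. The zero-noise limits of the corresponding ordinary differential equation live instead on the maximizers of $\int_0^uf^h(s)|\sigma(s)|^{-2}\,\mathrm ds$.
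\end{rmk}

\begin{rmk}
At the countably many irregular fields, we only obtain Theorem \ref{T1}(i). When $e_-\ne e_+$, we do not describe the zero-noise limits lying strictly between the two extremal ones. The case $e_-\neq e_+$ does occur on open sets of parameters (Proposition \ref{app}).
\end{rmk}

\section{Profiles for Monotone Flows}\label{S4}

This section is deterministic, and only (H1) and (H2) are used. By (H1),
\begin{equation}\label{kamke}
p\le q\ \text{ and }\ p_i=q_i\quad\Longrightarrow\quad f_i(p)\le f_i(q).
\end{equation}
Fix $h$. By (H2), there is $a_0>0$ such that
\begin{equation}\label{a0}
f^{h'}(a\one+y)\ll0\ll f^{h'}(-a\one+y)\qquad(a\ge a_0,\ |y|\le1,\ |h'-h|\le3).
\end{equation}
By (P3), $-a_0\one$ is upward invasive and $a_0\one$ is downward invasive. The following notion weakens downward invasiveness.

\begin{defn}
A vector $q$ is a \textit{ceiling} if, for all large $a$, there are vectors $q_0=a\one,q_1,\dots,q_J=q$ and directions $\theta_1,\dots,\theta_J$ such that $f^h$ has an upper $\theta_j$-profile from $q_j$ to $q_{j-1}$ for each $j$. A \textit{floor} is defined dually.
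\end{defn}

\begin{lem}\label{slide}
If $q$ is upward invasive and $q'$ is a ceiling, then $q\ll q'$. In particular, $e_\pm(h)$ are finite and $e_-(h)\le e_+(h)$.
\end{lem}

\begin{proof}
Since $f^h(q)\gg0$, \eqref{kamke} and \eqref{a0} give $\max_iq_i<a_0$. By induction, it is enough to prove that $q\ll p'$ whenever $q\ll p$ and there is an upper $\theta$-profile $\phi$ from $p'$ to $p$.

We use the sliding method \cite{BN}. Let $\psi$ be a lower $\theta$-profile from $q$ to $-a\one$, where $-a\one\ll p'$, and take both profiles smooth. Consider the set of $\tau$ such that $\psi(s-\tau)\ll\phi(-s)$ for all $s$. It contains all very negative $\tau$, because $\psi\le q\ll p$ and $-a\one\ll p'\le\phi$. It is open, because the profiles are constant and strictly ordered near $\pm\infty$. It is also closed. Indeed, at a point of contact in the $i$-th component, \eqref{kamke} would give
\[
0<D_i(\theta)\psi_i''+f^h_i(\psi)\le D_i(\theta)\phi_i''+f^h_i(\phi)<0 .
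\]
So the set is $\R$. Taking $s$ large and then $\tau$ large, we obtain $q\ll p'$. The last assertion follows because downward invasive vectors are ceilings.
\end{proof}

The next lemma produces an upper and a lower profile from one stationary solution.

\begin{lem}\label{plateau}
Let $g=f^{h'}$ for some $h'$, and let $q\in[-a\one,a\one]$ satisfy $g(q)\le0\le g(-a\one)$. For each $\theta$ and $S>0$, the problem
\[
D_i(\theta)\psi_i''+g_i(\psi)=0\quad(1\le i\le r),\qquad\psi(0)=q,\quad\psi(S)=-a\one
\]
has a nonincreasing solution. For each $\beta>0$ there is $S_0$, independent of $S$ and of the nonincreasing solution $\psi$, with the following property. Every subinterval of $[0,S]$ of length $S_0$ contains a point $s_*$ such that, for $q_*=\psi(s_*)$, there are
\begin{itemize}
\item an upper $\theta$-profile for $g-\beta\one$ from $q_*$ to $q$, and
\item a lower $\theta$-profile for $g+\beta\one$ from $q_*$ to $-a\one$, with values in $[-a\one,a\one]$.
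\end{itemize}
\end{lem}

\begin{proof}
Choose $K>0$ such that $G(u)=g(u)+Ku$ preserves the order on $[-a\one,a\one]$. Starting from $\psi^0=-a\one$, solve
\[
-D_i(\theta)(\psi_i^{n+1})''+K\psi_i^{n+1}=G_i(\psi^n)
\]
with the given boundary values. By the maximum principle, the sequence increases and stays in $[-a\one,q]$. Hence $(\psi^{n+1})'\le0$ at both endpoints. Applying the maximum principle to the differentiated equation, we see by induction that each $\psi^n$ is nonincreasing. The limit is the required solution.

Each component of a nonincreasing solution has total variation at most $2a$. So an interval of length $S_0$ contains an interval $I=[s_*-1,s_*+1]$ on which $\psi$ has oscillation at most $\omega$, where $\omega=O(1/S_0)$. By the equation, $\psi''$ has oscillation $O(\omega)$ on $I$. Since $\psi(s_*+1)-2\psi(s_*)+\psi(s_*-1)=O(\omega)$, it follows that $\psi''$, $\psi'$ and $g(\psi)$ are all $O(\omega)$ on $I$.

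Extend $\psi$ by $q$ for $s<0$ and by $-a\one$ for $s>S$. The corner at $0$ is concave and the corner at $S$ is convex. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For small $\omega$, the functions
\[
q_*+\chi(s)\big(\psi(s_*-s)-q_*\big)\quad\text{ and }\quad q_*+\chi(s)\big(\psi(s_*+s)-q_*\big)
\]
are the required upper and lower profiles, respectively.
\end{proof}

We can now prove the duality between invasive vectors and ceilings.

\begin{prop}[Duality]\label{dual}
For all $\delta\in(0,1)$ and $\eta>0$, there is a ceiling $q$ for the field $h$ such that
\[
e_-(h)\le q\le e_-(h+3\delta)+\eta\one .
\]
\end{prop}

\begin{proof}
The first inequality holds for every ceiling, by Lemma \ref{slide}. Put $a=a_0$, and let $K$ be a Lipschitz constant of $f$ on $\{|u|\le a+1\}$. We may assume that $\eta\le1$ and $K\eta\le\delta$. Fix an integer $N>2ra/\eta+1$, and put $\beta=\delta/N$ and $g_j=f^{h+\delta-j\beta}$.

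We construct ceilings $q_j\in[-a\one,a\one]$ for the field $h$ such that $g_j(q_j)\le0$, starting from $q_0=a\one$. Given $q_j$ with $j<N$, apply Lemma \ref{plateau} to $g_j$ and $q_j$ in every direction $\theta$, with $S$ large. This gives vectors $q_*(\theta)\le q_j$. If $|q_*(\theta)-q_j|>\eta$ for some $\theta$, put $q_{j+1}=q_*(\theta)$. There is an upper $\theta$-profile for $g_{j+1}\ge f^h$ from $q_{j+1}$ to $q_j$. Hence $q_{j+1}$ is a ceiling and $g_{j+1}(q_{j+1})\le0$.

Each step lowers the sum of the coordinates by more than $\eta$. So the construction stops at some $j<N$, with $|q_*(\theta)-q_j|\le\eta$ for all $\theta$. Put $p=q_j-\eta\one$. Given $\theta$, let $y=q_*(\theta)-p\in[0,\eta\one]$, and let $\psi$ be the lower $\theta$-profile for $g_j+\beta\one\le f^{h+2\delta}$ from $q_*(\theta)$ to $-a\one$. Since $K\eta\le\delta$, the function $\psi-y$ is a lower $\theta$-profile for $f^{h+3\delta}$ from $p$ to $-a\one-y$. By \eqref{a0}, (P2) and (P3), it can be continued to $-a'\one$ for every $a'\ge a+1$. Thus $p$ is upward invasive for the field $h+3\delta$, and $q=q_j$ has the required property.
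\end{proof}

\begin{prop}\label{equil}
If $h$ is regular, then $e_-(h)$ is a limit of ceilings, and it is a Lyapunov stable equilibrium of \eqref{det}. For almost every $h$, there is $\xi\gg0$ such that $Df(e_-(h))\xi=-\one$. The dual statements hold for $e_+(h)$.
\end{prop}

\begin{proof}
Write $e=e_-(h)$. By Proposition \ref{dual} and regularity, there are ceilings $\overline q\ge e$ arbitrarily close to $e$, and they satisfy $f^h(\overline q)\ll0$. Taking suprema of $r$ upward invasive vectors, we obtain $\underline q\le e$ arbitrarily close to $e$, and $f^h(\underline q)\gg0$ by \eqref{kamke}. Hence $f^h(e)=0$, and \eqref{kamke} gives $\underline q\ll e\ll\overline q$. The order intervals $[\underline q,\overline q]$ are positively invariant by the comparison principle. This proves stability.

The monotone function $e_-$ is differentiable almost everywhere. At a regular point of differentiability, differentiate $f(e_-(h))+h\one=0$ along the regular fields. This gives $Df(e)\xi=-\one$ with $\xi=e_-'(h)\ge0$. If $\xi_i=0$, then $(Df(e)\xi)_i\ge0$ by (H1), which is impossible.
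\end{proof}

\section{The Proof of Main Results}\label{S5}

In this section (H1)--(H3) are in force, $0<\eps\le1$, and we write $f$ for $f^h$. The key steps are Propositions \ref{invade} and \ref{ceiling}, which turn invasive vectors and ceilings into probability estimates. We begin with local estimates on a cylinder $Q=[t_0,t_0+T]\times B_\Lambda(x_0)$.

Let $G_i$ be the heat kernel of $L_i$ on $\R^d$. Define $z=z_Q$ by
\[
z_i(t,x)=\eps\int_{t_0}^t\int_{B_\Lambda(x_0)}G_i(t-s,x-y)\,\big(\sigma(u(s,y))W(\mathrm ds,\mathrm dy)\big)_i ,
\]
and put $\|z\|=\sup_Q|z|$. Then $v=u-z$ satisfies $v(t_0)=u(t_0)$ and
\begin{equation}\label{v}
\partial_tv_i-L_iv_i=f_i(v+z)
\end{equation}
in the interior of $Q$. Since $z$ is H\"older continuous, $v$ is a classical solution there by interior parabolic regularity.

\begin{lem}\label{noise}
Given $\Lambda$ and $T_1$, there is $c>0$ with the following property. Let $Q_j=[t_0,t_0+T]\times B_\Lambda(x_j)$, $1\le j\le m$, where $T\le T_1$ and the $x_j$ are at mutual distances greater than $2\Lambda+2$. Then, for $H\ge\eps/c$,
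\[
\PP\big\{\|z_{Q_j}\|>H\text{ for all }j\mid\F_{t_0}\big\}\le e^{-cmH^2/\eps^2}.
\]
\end{lem}

\begin{proof}
We use the factorization method \cite[Section 5.3]{DZ}. Define $Y_j$ in the same way as $z_{Q_j}/\eps$, but with the kernels $(t-s)^{-1/8}G_i$. Then the $i$-th component of $z_{Q_j}(t)$ is a constant multiple of $\eps\int_{t_0}^t(t-s)^{-7/8}G_i(t-s)*Y_{j,i}(s)\,\mathrm ds$. By H\"older's inequality, there are $\nu_0$ and $C$ such that
\[
\|z_{Q_j}\|\le C\eps\|Y_j\|_{L^\nu([t_0,t_0+T]\times\R^d)}\qquad(\nu\ge\nu_0).
\]
The same norm controls a H\"older norm of $z_{Q_j}$.

Each $Y_{j,i}(s,x)$ is the terminal value of a martingale with quadratic variation at most
\[
C\int_0^{T}\tau^{-1/4}\tau^{-1/2}e^{-|x-x_j|}\,\mathrm d\tau\le V_j(x):=C'e^{-|x-x_j|}.
\]
For different $j$ these martingales are orthogonal, since they involve $\W$ on disjoint balls. Use the exponential martingale inequality, together with $|y|^\nu\le(\nu/e\lambda)^\nu(e^{\lambda y}+e^{-\lambda y})$ for $\lambda=(\nu/V_j)^{1/2}$. For any indices $i_j$ and points $(s_j,y_j)$, this gives
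\[
\E\Big[\prod_j|Y_{j,i_j}(s_j,y_j)|^\nu\Bigm|\F_{t_0}\Big]\le\prod_j2\big(\nu V_j(y_j)\big)^{\nu/2}.
\]
Integrating, we obtain $\E[\prod_j\|z_{Q_j}\|^\nu\mid\F_{t_0}]\le(C''\eps^2\nu)^{\nu m/2}$. Markov's inequality with $\nu=H^2/(C''e^2\eps^2)$ completes the proof.
\end{proof}

\begin{lem}\label{apriori}
There is $C_0$ with the following property. Let $\Lambda\ge2$, and suppose that $\partial_tv_i-L_iv_i\ge f_i(v+z)$ in $Q$ for all $i$. Then both $v$ and $v+z$ are bounded below by $-C_0(1+\|z\|)\one$ on $[t_0+1,t_0+T]\times B_{\Lambda-1}(x_0)$. If $v(t_0)\ge-K\one$ on $B_\Lambda(x_0)$ with $K\ge0$, then $v\ge-(K+C_0(1+\|z\|))\one$ on $[t_0,t_0+T]\times B_{\Lambda-1}(x_0)$. The dual statements also hold.
\end{lem}

\begin{proof}
For $x_1\in B_{\Lambda-1}(x_0)$, put
\[
\Phi=\frac{1+\|z\|}{\kappa}+C\Big((t-t_0)^{-1/\kappa}+\big(1-|x-x_1|^2\big)^{-2/\kappa}\Big).
\]
If $C$ is large, then $|\partial_t\Phi|+|L_i\Phi|<\kappa\Phi^{1+\kappa}$ for $t>t_0$ and $|x-x_1|<1$. At a first point where $v\ge-\Phi\one$ and $v_i=-\Phi$, \eqref{kamke} and (H2) would give
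\[
\kappa\Phi^{1+\kappa}>\partial_tv_i-L_iv_i\ge f_i(-\Phi\one+z)\ge\kappa\Phi^{1+\kappa}.
\]
So $v\ge-\Phi\one$, and we evaluate at $x=x_1$. For the second assertion, replace the term $C(t-t_0)^{-1/\kappa}$ by $K$.
\end{proof}

From now on, $M=2C_0$.

\begin{lem}\label{compare}
Given $T_1,M_1,\mu,\eta>0$, the following holds for all large $\Lambda$, all small $\delta$ and all $T\le T_1$. Let $\Psi$ be smooth on $Q$, with $|\Psi|\le M_1$ and $\partial_t\Psi_i-L_i\Psi_i\le f_i(\Psi)-\mu$. If $\|z_Q\|\le\delta$ and $u(t_0)\ge\Psi(t_0)$ on $B_\Lambda(x_0)$, then $u\ge\Psi-\eta\one$ on $[t_0,t_0+T]\times B_{\sqrt d}(x_0)$.
\end{lem}

\begin{proof}
Take $\delta\le1$ and put $M_2=2M_1+M$. By Lemma \ref{apriori}, $\Psi-v\le M_2\one$ on $[t_0,t_0+T]\times B_{\Lambda-1}(x_0)$. Let $K$ be a Lipschitz constant of $f$ on $\{|u|\le M_1+M_2+1\}$. Choose $K'$ so that
\[
b=(M_2+1)\exp\big(K'(t-t_0)+\langle x-x_0\rangle-\Lambda+1\big)
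\]
satisfies $\partial_tb-L_ib\ge(K+1)b$ for all $i$. Then $v\gg\Psi-b\one$ on the parabolic boundary of this smaller cylinder. At a first contact, in the $i$-th component, we have $b\le M_2$ and
\[
0\ge f_i(\Psi-b\one+z)-f_i(\Psi)+\mu+(K+1)b\ge\mu-K\delta+b .
\]
This is impossible if $K\delta\le\mu$. Hence $u\ge\Psi-(b+\delta)\one$. On $B_{\sqrt d}(x_0)$, we have $b+\delta\le\eta$ for large $\Lambda$ and small $\delta$.
\end{proof}

The nondegeneracy part of (H3) is used only to create droplets.

\begin{lem}\label{seed}
For all $a,b>0$ there is $C$ such that any solution in a neighborhood of $B_{b+2}(x_0)$ satisfies
\[
\PP\big\{u(t_0+2,\cdot)\ge a\one\text{ on }B_b(x_0)\mid\F_{t_0}\big\}\ge e^{-C/\eps^2}.
\]
\end{lem}

\begin{proof}
Let $Q=[t_0,t_0+2]\times B_{b+2}(x_0)$. Let $\widetilde\PP$ be the Girsanov measure under which $\W$ has drift $K\bar w/\eps$ on $[t_0,t_0+2]\times B_{b+3}(x_0)$, where $K>0$ will be chosen below. Define $z$ and $v$ using the centered noise. By (H3), $\partial_tv_i-L_iv_i\ge f_i(v+z)+K$ in $Q$. By Lemma \ref{noise}, there is $H$, independent of $K$ and $\eps$, such that $\widetilde\PP\{\|z\|\le H\mid\F_{t_0}\}\ge1/2$.

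On this event, Lemma \ref{apriori} gives $v\ge-M_3\one$ on $[t_0+1,t_0+2]\times B_{b+1}(x_0)$, where $M_3=C_0(1+H)$. For $x_1\in B_b(x_0)$, consider
\[
\Psi=\Big(-M_3-1+(M_3+1+a+H)\big(t-t_0-1-|x-x_1|^2\big)\Big)\one
\]
on $[t_0+1,t_0+2]\times B_1(x_1)$. It lies strictly below $v$ on the parabolic boundary. For large $K$, we have $\partial_t\Psi_i-L_i\Psi_i<f_i(\Psi+z)+K$, so no contact is possible. Hence $u(t_0+2,x_1)\ge a\one$. Finally, $\E[(\mathrm d\widetilde\PP/\mathrm d\PP)^2\mid\F_{t_0}]\le e^{C'/\eps^2}$, and the Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{lem}\label{exist}
For each $q\in\R^r$, there is a solution on $[0,\infty)\times\R^d$ with $u(0,\cdot)=q$. Along a sequence $t\to\infty$, the averages of the laws of $u(s,\cdot)$ over $s\in[0,t]$ converge to a stationary measure. The set of all stationary measures with $\eps\le1$ is tight.
\end{lem}

\begin{proof}
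On a large torus, truncating $f$ and using the Lipschitz theory \cite{DZ,Walsh} gives a solution up to an explosion time. Lemmas \ref{noise} and \ref{apriori}, applied with the stopped integrand, exclude explosion. Together with interior estimates for \eqref{v}, they also bound in probability a H\"older norm of $u$ on each compact cylinder. These bounds are uniform in the period, in the position of the cylinder and in $\eps\le1$. They hold for all stationary solutions as well, which proves the last assertion.

The joint laws of $u$ and the noise are therefore tight as the period tends to infinity, and so are the averages of their time shifts. Since $f$ is continuous and $\sigma$ is bounded and continuous, the weak formulation of \eqref{spde} passes to the limit by the usual martingale argument. A limit of the averages is invariant under time shifts.
\end{proof}

We now discretize. Fix $T\ge2$, an integer $\Lambda\ge\sqrt d+1$ and $\delta\in(0,1]$. A \textit{site} is a point $(n,k)\in\Z\times\Z^d$ whose cylinder $Q=[(n-1)T,nT]\times B_\Lambda(k)$ lies in the domain of the solution. It is \textit{quiet} if $\|z_Q\|\le\delta$, and \textit{noisy} otherwise. Let $k(x)$ be a point of $\Z^d$ nearest to $x$. By Lemma \ref{apriori},
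\begin{equation}\label{bound}
(n,k(x))\text{ is quiet}\quad\Longrightarrow\quad|u(nT,x)|\le M .
\end{equation}

\begin{lem}\label{step}
Suppose that $f$ has a lower $\theta$-profile from $q$ to $p$. There is $T_0\ge2$ such that, given $T_1\ge T_0$, the following holds for all large $\Lambda$, all small $\delta$ and all $T\in[T_0,T_1]$. If $(n,k(x))$ is quiet, and if for all $x'\in B_{2\Lambda}(x)$
\[
u((n-1)T,x')\ge\begin{cases}q,&\theta\cdot(x'-x)\le-2,\\ p,&\text{otherwise},\end{cases}
\]
then $u(nT,x)\ge q$. The same constants serve for $-\theta$ and for all directions close to $\theta$. The dual statement holds for upper profiles.
\end{lem}

\begin{proof}
Take the profile $\psi$ smooth, equal to $q$ on $(-\infty,0]$ and to $p$ on $[S,\infty)$. For some $\mu>0$, we have $D_i\psi_i''+f_i(\psi)\ge3\mu$ in all the directions considered. Choose $c>0$ with $c|\psi'|\le\mu$, and $T_0\ge(S+2)/c$. Put $t_0=(n-1)T$ and
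\[
\Psi(t,x')=\psi\big(\theta\cdot(x'-x)+S+2-c(t-t_0)\big)+c'(t-t_0)\one .
\]
If $c'>0$ is small, depending on $T_1$, then $\partial_t\Psi_i-L_i\Psi_i\le f_i(\Psi)-\mu$. The hypothesis gives $u(t_0)\ge\Psi(t_0)$ on $B_\Lambda(k(x))$, and $\Psi(nT,x)=q+c'T\one$. Apply Lemma \ref{compare} with $\eta=c'T_0$.
\end{proof}

Finitely many profiles can clearly share the same $T_0$, $\Lambda$ and $\delta$.

We will explain every failure of these bounds by a dense sequence of noisy sites. A \textit{$\Gamma$-chain from $y\in\R^{1+d}$} is a sequence $Z=(y_1,\dots,y_m)$ of distinct noisy sites, with $m\ge1$, such that the polygonal path $y,y_1,\dots,y_m$ has length at most $\Gamma m$. We write $|Z|=m$.

Among any $m$ sites, at least $m/(2\Lambda+3)^d$ have their spatial coordinates in one class modulo $2\Lambda+3$. Apply Lemma \ref{noise} to these, one time layer after another. It follows that, for small $\eps$, any $m$ given sites later than $n_0$ are all noisy with probability at most $e^{-c_0m/\eps^2}$, conditionally on $\F_{n_0T}$. Let $C_d=\sup_y\sum_{y'\in\Z^{1+d}}e^{-|y-y'|}$. There are at most $e^PC_d^m$ paths from $y$ through $m$ lattice points with length at most $P$. Hence
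\begin{equation}\label{count}
\PP\{\text{some path from $y$ of length $\le P$ visits $m$ distinct noisy sites}\}\le e^P\big(C_de^{-c_0/\eps^2}\big)^m,
\end{equation}
and the same holds conditionally on $\F_{n_0T}$ for sites later than $n_0$. In particular, for each $\Gamma$ and all small $\eps$,
\begin{equation}\label{chain}
\PP\big\{y\text{ has a $\Gamma$-chain $Z$ of sites later than $n_0$ with }|Z|\ge m\mid\F_{n_0T}\big\}\le e^{-c_0m/2\eps^2}
\end{equation}
for every $m>0$.

\begin{lem}\label{vitali}
Suppose that a $\Gamma$-chain $Z_y$ is assigned to each point $y$ of a set $Y$, and that $\bigcup_yZ_y$ is finite. There are finitely many points $y^1,y^2,\ldots\in Y$ whose chains $Z_i$ are pairwise disjoint, such that each $y\in Y$ satisfies $|y-y^i|\le2\Gamma|Z_i|$ for some $i$. A path that passes through $y^i$ can be made to visit $Z_i$ at an additional length of at most $2\Gamma|Z_i|$.
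\end{lem}

\begin{proof}
Choose a point whose chain has maximal size, discard all points whose chains meet that chain, and repeat. Every $Z_y$ meets some $Z_i$ with $|Z_i|\ge|Z_y|$, so $|y-y^i|\le\Gamma|Z_y|+\Gamma|Z_i|\le2\Gamma|Z_i|$. For the last assertion, run along $Z_i$ and return to $y^i$.
\end{proof}

\begin{prop}[Invasive states are forced]\label{invade}
Let $q$ be upward invasive.
\begin{itemize}
\item[\rm(i)] There are $\ell,c,C,\eps_0>0$ such that any solution for $t\ge0$ in a neighborhood of $B_{2\ell}(x_0)$ satisfies $\PP\{u(t,x_0)\not\ge q\}\le e^{-c/\eps^2}$ for $\eps\le\eps_0$ and $t\ge e^{C/\eps^2}$.
\item[\rm(ii)] Take $T$ large, and then $\Lambda$ large and $\delta$ small. There is $\Gamma$ such that, for all small $\eps$, every stationary solution has the following property almost surely: each $(n,x)\in\Z\times\R^d$ with $u(nT,x)\not\ge q$ has a $\Gamma$-chain.
\end{itemize}
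\end{prop}

\begin{proof}
By (P1) and compactness, finitely many lower profiles from $q$ to vectors $p\le-M\one$ cover all directions. Choose $T,\Lambda,\delta$ so that Lemma \ref{step} applies to all of them. Put $R=2\Lambda^2$, $\varrho=R+2\Lambda+\sqrt d+2$ and $\Gamma=20\varrho$. Fix integers $N,b\ge1$ and a number $\ell\ge b+2\varrho$.

Let $\tau$ be the first $n\ge1$ such that $u(nT,\cdot)\ge|q|\one$ on $B_{b+\varrho}(x_0)$. By Lemma \ref{seed}, $\PP\{\tau>N\}\le(1-e^{-C_b/\eps^2})^N$ for some $C_b$. Suppose that $\tau\le N$, and fix a unit vector $\theta_0$. We apply Lemma \ref{graph} with $\lambda=1$ to the hyperplane $\{\theta_0\cdot(x-x_0)=0\}$. The balls have radius $\varrho$ and are centered at the noisy sites $(n,k)$ with $\tau<n\le N$ and $|k-x_0|\le\ell$. Put $F_n=F(n,x_0)$ and $x_n=x_0+F_n\theta_0$.

We \textit{claim that} if $F_\tau\le b$ and $F_n\le\ell-\varrho$ for $\tau\le n\le N$, then
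\begin{equation}\label{ball}
u(nT,\cdot)\ge q\quad\text{on }B_R(x_n)\qquad(\tau\le n\le N).
\end{equation}
This is clear for $n=\tau$. Let $n>\tau$ and $x\in B_R(x_n)$. All sites with time index in $(\tau,N]$ at distance less than $\varrho$ from $(n,x_n)$ are quiet. So $(n,k(x))$ is quiet. Moreover, $u((n-1)T,\cdot)\ge-M\one$ on $B_{2\Lambda}(x)$, by \eqref{bound} if $n-1>\tau$, and by the definition of $\tau$ otherwise. Write $x-x_{n-1}=s\theta$ with $|\theta|=1$ and $0\le s\le R+1$. If $|x'-x|\le2\Lambda$ and $\theta\cdot(x'-x)\le-2$, then
\[
|x'-x_{n-1}|^2\le s^2-4s+4\Lambda^2\le R^2 ,
\]
as one checks at $s=0$ and $s=R+1$. By induction, $u((n-1)T,x')\ge q$ at these points. Lemma \ref{step} gives $u(nT,x)\ge q$, which proves the claim.

By Lemma \ref{graph}, if $F_n>0$, then $(n,x_0)$ has a $\Gamma$-chain of at least $F_n/4\varrho$ sites, all later than $\tau$. In particular, if $(N,x_0)$ has no $\Gamma$-chain, then $x_N=x_0$. We condition on $\F_{\tau T}$ and use \eqref{chain} and \eqref{ball}. With $c_1=c_0/8\varrho$, we obtain
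\begin{multline}\label{key}
\PP\big\{u(NT,x_0)\not\ge q\text{ and $(N,x_0)$ has no $\Gamma$-chain}\big\}\\
\le\big(1-e^{-C_b/\eps^2}\big)^N+e^{-c_1b/\eps^2}+Ne^{-c_1(\ell-\varrho)/\eps^2}.
\end{multline}
This holds for all $\eps$ below a threshold that does not depend on $N$, $b$ or $\ell$.

For (i), take $b=1$ and $N=\lceil e^{2C_1/\eps^2}\rceil$, and choose $\ell$ with $c_1(\ell-\varrho)\ge2C_1+1$. Move the time origin to $t-NT$, and add the bound \eqref{chain} for $m=1$ to \eqref{key}.

For (ii), fix $(n,x_0)$ and move the time origin to $(n-N)T$. In \eqref{key}, let $\ell\to\infty$, then $N\to\infty$, and then $b\to\infty$. This proves the assertion for a countable dense set of points. By continuity of $u$, it holds for all points with $\Gamma+1$ in place of $\Gamma$.
\end{proof}

\begin{prop}[Ceilings persist]\label{ceiling}
Let $q$ be a ceiling. There are $c,T_0,\eps_0>0$ such that any solution on $[0,\infty)\times\R^d$ with $u(0,\cdot)\le q$ satisfies
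\[
\PP\{u(t,x_0)\not\le q\}\le e^{-c/\eps^2}\qquad(\eps\le\eps_0,\ t\ge T_0,\ x_0\in\R^d).
\]
\end{prop}

\begin{proof}
Let $q_0\ge q_1\ge\dots\ge q_J=q$ and $\theta_1,\dots,\theta_J$ be as in the definition of a ceiling, with $q_0\ge M\one$. Choose $T_0,\Lambda,\delta$ so that Lemma \ref{step} applies to the $J$ profiles for $T\in[T_0,2T_0]$. Write $t=NT$ with such a $T$, and put
\[
\Omega=\{(n,x):n\in\{0,\dots,N\},\ |x-x_0|\le2\Lambda(N-n)\}.
\]
We only consider chains made of the finitely many sites $(n,k(x))$ with $(n,x)\in\Omega$ and $n\ge1$. We \textit{claim that} there are constants $\Gamma_j\ge\sqrt d$, independent of $t$, $\eps$ and $u$, such that
\begin{equation}\label{level}
(n,x)\in\Omega\ \text{ and }\ u(nT,x)\not\le q_j\quad\Longrightarrow\quad(n,x)\text{ has a $\Gamma_j$-chain}.
\end{equation}
The proposition follows from the case $j=J$ and \eqref{chain}.

For $j=0$, the claim holds with $\Gamma_0=\sqrt d$, by \eqref{bound}. Assume it for $j-1$, and put $\Gamma=\Gamma_{j-1}$, $\theta=\theta_j$ and $R=2\Lambda+1$. Let $Y$ be the set of points of $\Omega$ that have a $\Gamma$-chain, and let $y^i,Z_i$ be given by Lemma \ref{vitali}. Fix $y_*=(n_*,x_*)\in\Omega$. We apply Lemma \ref{graph} with $\lambda=1/R$ to the hyperplane $\Pi=\{\theta\cdot(x-x_*)=0\}$ and to the balls with centers $y^i$ and radii $(2\Gamma+2R+1)|Z_i|$. The resulting graph is at distance greater than $2R$ from $Y$.

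Suppose first that $F(y_*)>0$. Take the path given by Lemma \ref{graph}, and let it visit the chain $Z_i$ of each of its vertices $y^i$. Since these chains are disjoint, we obtain a $\Gamma_j$-chain from $y_*$, where
\[
\Gamma_j=20R(2\Gamma+2R+1)+2\Gamma .
\]

Suppose now that $F(y_*)=0$. Let $\pi$ be the orthogonal projection onto $\Pi$, and put $\zeta(n,x)=\theta\cdot(x-x_*)-F(\pi(n,x))$. We show by induction on $n$ that
\begin{equation}\label{slab}
u(nT,x)\le q_j\quad\text{for all }(n,x)\in\Omega\text{ with }|\zeta(n,x)|\le R .
\end{equation}
This is true for $n=0$. Let $n\ge1$ and $|\zeta(n,x)|\le R$. The point $(n,x)$, and all points $(n-1,x')$ with $x'\in B_{2\Lambda}(x)$, belong to $\Omega$ and are within distance $2R$ of the graph. So none of them lies in $Y$. Therefore $(n,k(x))$ is quiet, and $u((n-1)T,\cdot)\le q_{j-1}$ on $B_{2\Lambda}(x)$. Since $F$ is $(1/R)$-Lipschitz,
\[
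\big|\zeta(n-1,x')-\zeta(n,x)-\theta\cdot(x'-x)\big|\le1\qquad(x'\in B_{2\Lambda}(x)).
\]
If $\zeta(n,x)\ge0$, then $|\zeta(n-1,x')|\le R$ whenever $\theta\cdot(x'-x)\le-2$, and so $u((n-1)T,x')\le q_j$ at these points. Lemma \ref{step} gives $u(nT,x)\le q_j$. If $\zeta(n,x)<0$, the same argument applies with $-\theta$. This proves \eqref{slab}. Since $\zeta(y_*)=0$, we obtain $u(n_*T,x_*)\le q_j$, and \eqref{level} follows.
\end{proof}

We now turn to the main results.

\begin{proof}[Proof of Theorem \ref{T1}]
For each $i$, choose an upward invasive vector whose $i$-th coordinate exceeds that of $e_--\eta\one$. Proposition \ref{invade}(i) for these $r$ vectors, together with its dual, gives \eqref{main}. For a stationary solution, \eqref{main} holds at all times. The set of functions $\varphi$ with $\varphi(x)\notin[e_--\eta\one,e_++\eta\one]$ is open, so it has measure zero under every zero-noise limit. Taking countably many $x$ and $\eta$ proves (i).

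Let $h$ be regular. The stability assertion is in Proposition \ref{equil}. Let $\mu_-^\eps$ be a stationary measure obtained in Lemma \ref{exist} from the initial value $e_-$. Every ceiling $q$ satisfies $q\ge e_-$. Hence Proposition \ref{ceiling} applies, and its bound passes to the limit of the time averages:
\begin{equation}\label{mu}
\mu^\eps_-\{\varphi:\varphi(x)\not\le q\}\le e^{-c/\eps^2}\quad\text{for all $x$ and all small }\eps .
\end{equation}
By Proposition \ref{equil}, $q$ can be taken arbitrarily close to $e_-$. Together with (i) and tightness, this gives $\mu_-^\eps\to\delta_{e_-}$. The measures $\mu_+^\eps$ are obtained dually.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In the isotropic case, a profile in one direction gives a profile in any other direction after a linear change of the variable. The same change turns \eqref{bvp0} into the problem of Lemma \ref{plateau}, with $g=f^h$ and $q=a\one$, where $a\ge a_0$. Let $\beta\in(0,1)$. By \eqref{a0}, (P2) and (P3), each vector $q_*$ given by that lemma is downward invasive for the field $h-\beta$ and upward invasive for the field $h+\beta$. Thus $e_+(h-\beta)\le q_*\le e_-(h+\beta)$. For large $S$, there are such points $s_*$ on both sides of $S/2$. Since $\psi_S$ is monotone,
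\[
e_+(h-\beta)\le\psi_S(S/2)\le e_-(h+\beta).
\]
Let $S\to\infty$ and then $\beta\to0$. Regularity and Lemma \ref{slide} give $e_-(h)=e_+(h)=\lim_S\psi_S(S/2)$. The convergence of the stationary measures follows from Theorem \ref{T1}(i) and tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $h$ be regular and such that the vector $\xi$ of Proposition \ref{equil} exists. If $e_-\ne e_+$, then $\mu_-^\eps\neq\mu_+^\eps$ for small $\eps$. Assume that $e_-=e_+=e$, and choose $\eta,\lambda>0$ such that $Df(p)\xi\le-\lambda\xi$ for $|p-e|\le\eta$.

Let $u$ and $u'$ be stationary solutions. Gluing their laws along the noise, we may assume that they are driven by the same $\W$. Since $\sigma$ is constant, they have the same noisy sites. Their difference $w=u-u'$ is a classical solution of
\begin{equation}\label{lin}
\partial_tw_i=L_iw_i+(\mathcal Cw)_i,\qquad\mathcal C=\int_0^1Df(u'+sw)\,\mathrm ds .
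\end{equation}
The matrix $\mathcal C$ has nonnegative off-diagonal entries, and $\mathcal C\xi\le K\xi$ for a constant $K>0$. Put $|p|_\xi=\max_i|p_i|/\xi_i$. By Lemmas \ref{noise} and \ref{apriori} and stationarity,
\begin{equation}\label{growth}
\sup_{t\in\R}\ \E\sup_{t\le s\le t+1}\ \sup_xe^{-\gamma|x|}|w(s,x)|_\xi<\infty\qquad\text{for every }\gamma>0 .
\end{equation}

Choose $r$ upward invasive vectors whose supremum $\underline q$ is within $\eta/2$ of $e$. Likewise, choose $r$ downward invasive vectors whose infimum $\overline q$ is within $\eta/2$ of $e$. Fix $T,\Lambda,\delta$ so that Proposition \ref{invade}(ii) or its dual applies to all these vectors. We also require that Lemma \ref{compare} and its dual apply to the constants $\underline q$ and $\overline q$, with error $\eta/2$.

Let $\Lambda'$ be a radius to be fixed below. Call $(n,x)$ \textit{calm} if $u$ and $u'$ are within $\eta$ of $e$ on $[(n-1)T,nT]\times B_{\Lambda'}(x)$. Suppose that $(n,x)$ is not calm. By Lemma \ref{compare}, within a bounded distance of $(n,x)$ there is either a noisy site, or a point $(n-1,x')$ at which $u((n-1)T,x')$ or $u'((n-1)T,x')$ is outside $[\underline q,\overline q]$. Hence there is $\Gamma\ge1$ such that, almost surely,
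\begin{equation}\label{calm}
\text{every point that is not calm has a $\Gamma$-chain.}
\end{equation}

Next we estimate $w$ over one time step. Fix $(n,x)$, and put $t_0=(n-1)T$, $\phi_\gamma(x')=e^{\gamma\langle x'-x\rangle}$ and
\[
\mathcal N=\sup_{x'}e^{-\gamma|x'-x|}|w(t_0,x')|_\xi .
\]
Choose $\gamma\le\min\{1,\lambda T/8\}$ so small that $|L_i\phi_\gamma|\le\phi_\gamma$ and $|L_i\phi_{2\gamma}|\le\lambda\phi_{2\gamma}/2$. By \eqref{growth} and the maximum principle for \eqref{lin}, $|w|_\xi\le\mathcal Ne^{(K+1)(t-t_0)}\phi_\gamma$ for $t\ge t_0$. Now fix $\Lambda'$ with $\gamma\Lambda'\ge(K+1+\lambda)T$. If $(n,x)$ is calm, then $\mathcal Ne^{-\lambda(t-t_0)/2}\phi_{2\gamma}\xi$ is a supersolution of \eqref{lin} on $[t_0,nT]\times B_{\Lambda'}(x)$, and it dominates $\pm w$ on the parabolic boundary. Consequently, for a constant $K_1$,
\[
|w(nT,x)|_\xi\le\begin{cases}e^{-\lambda T/4}\mathcal N,&(n,x)\text{ is calm},\\ e^{K_1-\lambda T/4}\mathcal N,&\text{otherwise}.\end{cases}
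\]
Iterating, we obtain for any $x_0$ and $N$
\begin{equation}\label{iter}
|w(0,x_0)|_\xi\le\sup_{x_1,\dots,x_N}e^{-\lambda TN/4+K_1b-\gamma X}\,|w(-NT,x_N)|_\xi .
\end{equation}
Here $X=\sum_{j=1}^N|x_j-x_{j-1}|$, and $b$ is the number of points $(-j,x_j)$, $0\le j<N$, that are not calm.

It remains to bound $b$. Apply \eqref{calm} and Lemma \ref{vitali} to these $b$ points, and put $m=\sum_i|Z_i|$. The points have distinct times, so $b\le5\Gamma m$. Moreover, there is a path from $(0,x_0)$ through $m$ distinct noisy sites with length at most $P+2\Gamma m$, where $P=\lceil N+X\rceil$. Fix $\vartheta>0$ such that $5\Gamma K_1\vartheta\le\min\{\lambda T/16,\gamma/2\}$. By \eqref{count}, the probability that $m\ge\vartheta P$ for some choice of $x_1,\dots,x_N$ is at most
\[
\sum_{P\ge N}\ \sum_{m\ge\vartheta P}e^{P+2\Gamma m}\big(C_de^{-c_0/\eps^2}\big)^m .
\]
If $\eps$ is small, this tends to zero as $N\to\infty$. Outside this event, $K_1b\le\lambda TN/8+\gamma X/2$ for all choices, and \eqref{iter} gives
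\[
|w(0,x_0)|_\xi\le e^{-\lambda TN/8}\sup_xe^{-\gamma|x-x_0|/2}|w(-NT,x)|_\xi .
\]
By \eqref{growth}, the right-hand side tends to zero in probability. Thus $u(0,\cdot)=u'(0,\cdot)$ almost surely, and the proof is complete.
\end{proof}

\section{Applications to a Stochastic Biochemical Switch}\label{S6}

In this section we consider two species that activate each other, with concentrations measured from a reference level:
\begin{equation}\label{switch}
f_1(u)=G^*(u_2)-\Theta(u_1),\qquad f_2(u)=G(u_1)-\Theta(u_2).
\end{equation}
The response $G$ is smooth and nondecreasing, with $G=-1$ on $(-\infty,\frac12]$ and $G=1$ on $[\frac34,\infty)$, and $G^*(s)=-G(-s)$. The degradation $\Theta$ is smooth, odd and increasing, with $\Theta(s)=s$ for $|s|\le2$ and $\Theta(s)=s^3$ for $|s|\ge3$. Then (H1) and (H2) hold, and $Df$ is bounded above. For $h=0$, both $\one$ and $-\one$ are asymptotically stable equilibria.

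If the diffusion is isotropic, Theorem \ref{T2} shows that exactly one equilibrium survives, for all but countably many $h$. For additive noise and almost every $h$, Theorem \ref{T3} shows that the stationary measure is unique at small noise. We now let $d=2$, and let each species diffuse mainly along its own axis:
\begin{equation}\label{aniso}
A_1=\begin{pmatrix}1&0\\0&\alpha\end{pmatrix},\qquad A_2=\begin{pmatrix}\alpha&0\\0&1\end{pmatrix}.
\end{equation}

\begin{prop}\label{app}
Let $\alpha>0$ be sufficiently small and $h=0$. Then
\begin{equation}\label{gap}
e_-\le-0.99\cdot\one\quad\text{ and }\quad e_+\ge0.99\cdot\one .
\end{equation}
For every $\sigma$ satisfying {\rm(H3)} and all small $\eps$, system \eqref{spde} has at least two stationary measures. Both conclusions persist under small changes of $A_1$, $A_2$ and $h$, and under uniformly small changes of $f$ that preserve {\rm(H1)}.
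\end{prop}

\begin{proof}
Put $\eta=0.01$ and $\theta=(1,0)$, so that $D_1(\theta)=1$ and $D_2(\theta)=\alpha$. We construct a nondecreasing function $\phi$ in four pieces. Let $\phi=-1+\eta$ for $s\le0$. Let $\phi=-1+\eta\cosh(0.9s)$ from $s=0$ until $\phi$ reaches $\frac12$; at that point $\phi'>1.3$. Continue in a $C^1$ way with $\phi''=-1$ until $\phi$ reaches $1+\eta$, which happens because $1.3^2>2\cdot0.51$. After that, keep $\phi$ constant. The only corner is concave.

Put $\psi=(\phi,\,G(\phi)+\eta)$. Where $\phi\le\frac12$, we have $G^*(\psi_2)=-1$, and so
\[
\psi_1''+f_1(\psi)=\phi''-(1+\phi)\le-0.19\,\eta .
\]
Where $\phi>\frac12$, we have $\psi_1''+f_1(\psi)\le\phi''+1-\phi\le-\eta$. Since $G$ is constant near $1+\eta$, the function $\psi_2''$ is bounded. Hence, for small $\alpha$,
\[
\alpha\psi_2''+f_2(\psi)=\alpha\psi_2''-\eta\le-\eta/2 .
\]
Thus $\psi$ is an upper $\theta$-profile from $-0.99\cdot\one$ to $1.01\cdot\one$. Since $f(a\one)\le-\eta\one$ for $a\ge1.01$, (P3) shows that $-0.99\cdot\one$ is a ceiling.

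The deterministic system is invariant under $(u_1,u_2)(x_1,x_2)\mapsto(-u_2,-u_1)(x_2,x_1)$. So $0.99\cdot\one$ is a floor. By (P1), both facts persist under the perturbations in the statement. Lemma \ref{slide} and its dual give \eqref{gap}. Finally, apply Lemma \ref{exist} with the initial values $\mp0.99\cdot\one$, together with Proposition \ref{ceiling} and its dual. As in \eqref{mu}, we obtain two stationary measures, which give probability at least $1-e^{-c/\eps^2}$ to $\{\varphi(0)\le-0.99\cdot\one\}$ and to $\{\varphi(0)\ge0.99\cdot\one\}$, respectively.
\end{proof}

\begin{rmk}
In this example the low state invades along the first axis, and the high state invades along the second. A droplet of either state is therefore squeezed out by the other. The symmetry of \eqref{switch}--\eqref{aniso} only shortens the proof, since coexistence holds on an open set of systems. By Theorem \ref{T2}, no such interval of fields with two zero-noise limits can occur for a cooperative system with isotropic diffusion.
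\end{rmk}

\end{document}
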